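\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
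\newcommand{\ov}{\overline}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Even delta-matroids without enveloping matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary: 05B35, 52B40, 14T15}

\begin{abstract}
We construct an even delta-matroid on six elements that has no enveloping matroid, and six is the smallest possible number. This answers two questions of Eur. The polytope of our example is not even the image of a generalized permutohedron under the enveloping map. We further show that infinitely many even delta-matroids are minor-minimal without an enveloping matroid, and that valuative invariants cannot decide whether an enveloping matroid exists.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Even delta-matroids}
A matroid records which maximal minors of a matrix are nonzero. An even delta-matroid does the same for the principal Pfaffians of a skew-symmetric matrix. Following Bouchet \cite{Bou87}, a \emph{delta-matroid} $D$ on $E=[n]:=\{1,\dots,n\}$ is a nonempty family of subsets of $E$, called \emph{feasible}, that satisfies the following exchange axiom. If $X,Y$ are feasible and $i\in X\sd Y$, then $X\sd\{i,j\}$ is feasible for some $j\in X\sd Y$.

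A delta-matroid is \emph{even} if the sizes of its feasible sets all have the same parity. Wenzel \cite{Wen} proved that even delta-matroids have the \emph{strong symmetric exchange property}: the element $j$ can be chosen so that $Y\sd\{i,j\}$ is feasible as well.

If $A$ is a skew-symmetric $n\times n$ matrix, then the sets $X$ of even size with $\Pf A_X\neq0$ form an even delta-matroid. Replacing each feasible set $X$ by $X\sd X_0$, for a fixed $X_0$, is called \emph{twisting}. An even delta-matroid is \emph{representable} over a field if it is a twist of one given by a skew-symmetric matrix over that field. Rinc\'on \cite[Section 4]{Rin} showed that every even delta-matroid on at most five elements is representable over $\CC$.

\subsection{Geometry of enveloping matroids}
The row space of the matrix $(I\mid A)$ is a maximal isotropic subspace of a $2n$-dimensional quadratic space. Forgetting the quadratic form embeds the orthogonal Grassmannian in an ordinary one. Thus a representable even delta-matroid on $n$ elements comes with a matroid on $2n$ elements. Enveloping matroids, introduced by Eur, Fink, Larson and Spink \cite{EFLS}, are the combinatorial form of this embedding.

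Let $\ov E=\{\ov1,\dots,\ov n\}$ be a second copy of $E$. We regard the bar as an involution of $E^{\pm}:=E\cup\ov E$. To $X\subseteq E$ we attach the \emph{transversal} $\tau(X):=X\cup\ov{E\setminus X}$. Subsets of transversals are called \emph{admissible}. Consider the linear map
\[
\env\colon\RR^{E^\pm}\to\RR^E,\qquad \env(x)_i=x_i-x_{\ov i},
\]
and put $e_S:=\env(\one_S)$, where $\one_S$ is the indicator vector of $S\subseteq E^\pm$. The \emph{polytope} and the \emph{rank function} of $D$ are
\[
\widehat P(D):=\conv\{e_{\tau(X)}\mid X\text{ feasible}\},\qquad
r_D(S):=\max_{X\text{ feasible}}|S\cap\tau(X)|,
\]
where $S$ is admissible.

\begin{defi}
Let $M$ be a matroid on $E^\pm$ with base polytope $P(M)$.
\begin{enumerate}[(a)]
\item $M$ is an \emph{enveloping matroid} of $D$ if $\env(P(M))=\widehat P(D)$. We call $D$ \emph{envelopable} if it has an enveloping matroid.
\item $M$ \emph{shelters} $D$ if $\rk_M(S)=r_D(S)$ for all admissible $S$.
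\end{enumerate}
\end{defi}

The second notion is due to Bouchet \cite{Bou97}. It is implied by the first, see Lemma \ref{lem:extension}.

Enveloping matroids transfer the Hodge theory of matroids to delta-matroids, and their existence is the hypothesis of the log-concavity theorems in \cite{EFLS,Lar}. Even delta-matroids representable over $\CC$ are envelopable, and so are the delta-matroids formed by the bases or by the independent sets of any matroid \cite[Section 6]{EFLS}. A delta-matroid that no matroid shelters is recorded in \cite{Bou97}, but it is not even. At the 2023 Banff workshop on algebraic aspects of matroid theory, Eur asked whether the stronger exchange axioms exclude such examples \cite[Question 2]{Eur}.

\begin{question}\label{q:Eur}
Is every even delta-matroid envelopable? Is every delta-matroid with the strong symmetric exchange property envelopable?
\end{question}

\subsection{Statements of the main results}
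Both answers are negative, and one small example shows this.

\begin{defi}\label{def:V}
Let $\cV$ consist of the seven nonempty unions of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, that is,
\[
\cV=\{12,\ 34,\ 56,\ 1234,\ 1256,\ 3456,\ 123456\}.
\]
Let $V_6$ be the family of the $25$ subsets of $[6]$ that have even size and do not belong to $\cV$.
\end{defi}

\begin{thm}\label{thm:main}
The family $V_6$ is an even delta-matroid, and the following hold.
\begin{enumerate}
\item No matroid shelters $V_6$.
\item No generalized permutohedron $Q$, integral or not, satisfies $\env(Q)=\widehat P(V_6)$.
\item An even delta-matroid on $n$ elements without an enveloping matroid exists if and only if $n\geq6$.
\end{enumerate}
\end{thm}

The ``only if'' in (3) is a consequence of Rinc\'on's theorem. The rest comes from a linear inequality for rank functions, Proposition \ref{prop:inequality}. The delta-matroid $V_6$ violates it, much as the V\'amos matroid violates Ingleton's inequality \cite{Ing}.

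Such examples are plentiful. Funk, Mayhew and Noble \cite{FMN} showed that the number of even delta-matroids on $[n]$ has binary double logarithm $n-\log_2n+O(\log\log n)$. By the next corollary, the same estimate holds for those without an enveloping matroid.

\begin{cor}\label{cor:count}
For $n\geq6$, at least $2^{2^{n-1}/n-32}$ even delta-matroids on $[n]$ are not sheltered by any matroid.
\end{cor}

One might hope to repair Question \ref{q:Eur} by forbidding $V_6$ and finitely many other minors. This is impossible, because the obstruction can be invisible on every quarter of the ground set.

\begin{thm}\label{thm:minors}
Let $s\geq3$ and $n=2^{s+1}-1$. There is an even delta-matroid on $n$ elements that is not sheltered by any matroid, although all its minors on at most $n/4$ elements are representable over $\QQ$. In particular, there are infinitely many minor-minimal even delta-matroids without an enveloping matroid.
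\end{thm}

The usual numerical invariants do not see the obstruction either. By a \emph{valuative invariant} we mean a map $\varphi$ from delta-matroids on $E$ to a $\QQ$-vector space with two properties. It is unchanged by twists and by permutations of $E$, and it respects all linear relations among the indicator functions of the polytopes $\widehat P(D)$. The volume and the Ehrhart polynomial are examples.

\begin{thm}\label{thm:valuative}
For every $n\geq20$ there are even delta-matroids $D_1,D_2$ on $[n]$ such that $D_1$ is not sheltered by any matroid, $D_2$ is representable over $\QQ$, and $\varphi(D_1)=\varphi(D_2)$ for every valuative invariant $\varphi$.
\end{thm}

\section{Polytopes and Combinatorics}
\subsection{Ranks and minors}
Let $D$ be a delta-matroid on $E$. An admissible set $S$ is \emph{independent} if $r_D(S)=|S|$, and \emph{dependent} otherwise. Its \emph{nullity} is
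\[
|S|-r_D(S)=\min_{X\text{ feasible}}|S\setminus\tau(X)|.
\]
A \emph{completion} of $S$ is a set $X\subseteq E$ with $S\subseteq\tau(X)$. So $S$ is independent exactly when it has a feasible completion. The \emph{support} of $S$ is the set of those $i\in E$ with $i\in S$ or $\ov i\in S$. We call a subset of $E$ even or odd according to its size.

Since $\langle e_S,e_{\tau(X)}\rangle=2|S\cap\tau(X)|-|S|$, we have
\begin{equation}\label{eq:support}
\max_{y\in\widehat P(D)}\langle e_S,y\rangle=2r_D(S)-|S|.
\end{equation}
The Coxeter fan of type $B_n$ has one cone for each chain $S_1\subsetneq\dots\subsetneq S_k$ of nonempty admissible sets, spanned by $e_{S_1},\dots,e_{S_k}$. It refines the normal fan of $\widehat P(D)$, see \cite{Bou87} and \cite[Section 2]{EFLS}. In particular, the inequalities $\langle e_S,y\rangle\leq2r_D(S)-|S|$ cut out $\widehat P(D)$.

Let $S$ be independent with support $K$. The \emph{minor} $D/S$ is the delta-matroid on $E\setminus K$ whose feasible sets are the sets $X\setminus K$, where $X$ is a feasible completion of $S$. These are exactly the delta-matroids obtained from $D$ by deletions and contractions. Minors of even delta-matroids are even. The next fact is standard.

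\begin{lemma}\label{lem:minorrank}
For admissible $T\subseteq(E\setminus K)^\pm$ we have $r_{D/S}(T)=r_D(S\cup T)-|S|$.
\end{lemma}
\begin{proof}
We must show that $r_D(S\cup T)$ is attained by a completion of $S$. Among the feasible sets attaining it, choose $X$ with $|S\cap\tau(X)|$ maximal. Let $Y$ be a feasible completion of $S$. Suppose that $\tau(X)$ misses an element of $S$, with index $i$. Then $i\in X\sd Y$, so $X\sd\{i,j\}$ is feasible for some $j\in X\sd Y$. Its transversal gains an element of $S$, loses none of $S$, and loses at most one of $T$. This contradicts the choice of $X$.
\end{proof}

\subsection{Submodular extensions}
A function $f\colon2^{E^\pm}\to\RR$ is \emph{submodular} if
\[
f(U\cup U')+f(U\cap U')\leq f(U)+f(U')
\]
for all $U,U'$. We write $x(U):=\sum_{u\in U}x_u$. A \emph{generalized permutohedron} is a polytope
\[
Q=\{x\in\RR^{E^\pm}\mid x(U)\leq f(U)\text{ for all }U,\ x(E^\pm)=f(E^\pm)\}
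\]
with $f$ submodular and $f(\emptyset)=0$. By the greedy algorithm, for each chain of sets some point of $Q$ makes the inequalities of all its members tight. Taking $f=\rk_M$ gives $Q=P(M)$.

For $U\subseteq E^\pm$ let $U^\perp:=E^\pm\setminus\ov U$. This operation is an involution that interchanges unions and intersections. If $S$ is admissible, then $S^\perp$ consists of $S$ and all pairs $\{i,\ov i\}$ with $i$ outside the support of $S$.

\begin{defi}
A delta-matroid $D$ on $n$ elements is \emph{extendable} if there is a submodular function $\rho\colon2^{E^\pm}\to\RR$ such that every admissible $S$ satisfies
\begin{equation}\label{eq:ext}
\rho(S)=r_D(S)\qquad\text{and}\qquad\rho(S^\perp)\geq r_D(S)+n-|S|.
\end{equation}
\end{defi}

This single condition follows from each of the properties that we want to rule out. Symmetric submodular functions like the one in part (2) below also appear in the work of Kolmogorov \cite{Kol}.

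\begin{lemma}\label{lem:extension}
Let $D$ be a delta-matroid.
\begin{enumerate}
\item If a matroid shelters $D$, then $D$ is extendable.
\item If $\widehat P(D)=\env(Q)$ for a generalized permutohedron $Q$, then $D$ is extendable.
\item Every enveloping matroid of $D$ shelters $D$.
\item If $D$ is extendable, then so are its minors.
\end{enumerate}
\end{lemma}
\begin{proof}
If the feasible set $X$ attains $r_D(S)$, then
\begin{equation}\label{eq:perp}
|\tau(X)\cap S^\perp|=r_D(S)+n-|S|.
\end{equation}

(1) The transversal of a feasible set is independent in a sheltering matroid $M$. By \eqref{eq:perp}, the function $\rho=\rk_M$ satisfies \eqref{eq:ext}.

(2) Let $f$ define $Q$ and let $S$ be admissible. We have
\[
\langle e_S,\env(x)\rangle=x(S)-x(\ov S)=x(S)+x(S^\perp)-x(E^\pm).
\]
As $S\subseteq S^\perp$, maximizing over $Q$ and using \eqref{eq:support} gives
\begin{equation}\label{eq:greedy}
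f(S)+f(S^\perp)-f(E^\pm)=2r_D(S)-|S|.
\end{equation}
Define
\[
\rho(U):=\tfrac12\bigl(f(U)+f(U^\perp)-f(E^\pm)+|U|\bigr).
\]
This function is submodular, and $\rho(S)=r_D(S)$ by \eqref{eq:greedy}. Since $|S^\perp|=2n-|S|$, we also get $\rho(S^\perp)=\rho(S)+n-|S|$.

(3) Let $M$ be enveloping and let $X$ be feasible. The vertex $e_{\tau(X)}$ of $\widehat P(D)$ equals $\env(\one_B)$ for some basis $B$. All its coordinates are $\pm1$, which forces $B=\tau(X)$. Hence $M$ has rank $n$, and
\[
\rk_M(S)\geq r_D(S),\qquad \rk_M(S^\perp)\geq r_D(S)+n-|S|.
\]
By \eqref{eq:greedy} for $f=\rk_M$, both are equalities.

(4) Let $S$ be independent with support $K$. Put $\rho'(U):=\rho(U\cup S)-|S|$ for $U\subseteq(E\setminus K)^\pm$. This function is submodular, and it agrees with $r_{D/S}$ on admissible sets by Lemma \ref{lem:minorrank}. If $T^\perp$ is formed inside $(E\setminus K)^\pm$, then $T^\perp\cup S=(T\cup S)^\perp$. For admissible $T$ this gives
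\[
\rho'(T^\perp)\geq r_D(S\cup T)+n-|S\cup T|-|S|=r_{D/S}(T)+|E\setminus K|-|T|.\qedhere
\]
\end{proof}

\subsection{Constructing even delta-matroids}
We call two subsets of $E$ \emph{adjacent} if their symmetric difference has two elements. It is shown in \cite{FMN} that removing pairwise nonadjacent sets from the family of all even sets leaves a delta-matroid. We need to allow adjacent sets, and also to remove whole faces of the cube.

\begin{defi}
A family $\cC$ of admissible sets is \emph{scattered} if
\begin{enumerate}[(i)]
\item $|C\cap\ov{C'}|\geq2$ for all distinct $C,C'\in\cC$, and
\item for each transversal $T$, at most two members $C\in\cC$ satisfy $|C\setminus T|=1$.
\end{enumerate}
We write $D(\cC)$ for the family of even sets $X\subseteq E$ such that $\tau(X)$ contains no member of $\cC$.
\end{defi}

\begin{lemma}\label{lem:scattered}
If $\cC$ is scattered and $D(\cC)$ is nonempty, then $D(\cC)$ is an even delta-matroid.
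\end{lemma}
\begin{proof}
Let $X,Y\in D(\cC)$ and $i\in X\sd Y$. Put $T:=\tau(X\sd\{i\})$ and $J:=(X\sd Y)\setminus\{i\}$. The transversals $T$ and $\tau(Y)$ differ exactly at the indices in $J$, and $|J|$ is odd. We look for $j\in J$ such that $T_j:=\tau(X\sd\{i,j\})$ contains no member of $\cC$. If $J=\{j\}$, then $T_j=\tau(Y)$ and we are done. So let $|J|\geq3$.

Suppose first that $T$ contains some $C\in\cC$. An element of $C$ is missing from $\tau(Y)$, and its index $j$ lies in $J$. Then $C\not\subseteq T_j$. By (i), every other member of $\cC$ has at least two elements outside $T$, so it is not contained in $T_j$ either.

Now suppose that $T$ contains no member of $\cC$. If $C\subseteq T_j$, then $C\setminus T$ is a single element, with index $j$. By (ii) this happens for at most two indices $j$. Any other $j\in J$ works.
\end{proof}

\begin{defi}
A family $\cS$ of even subsets of $E$ is \emph{thin} if no three of its members are pairwise adjacent. We write $D_\cS$ for the family of even subsets of $E$ that are not in $\cS$.
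\end{defi}

\begin{lemma}\label{lem:thin}
Let $n\geq3$ and let $\cS$ be thin. Then $D_\cS$ is an even delta-matroid, and the nullity of an admissible set $S$ is as follows.
\begin{enumerate}
\item If $|S|\leq n-3$, it is $0$.
\item If $|S|\in\{n-2,n-1\}$, it is $1$ when all even completions of $S$ lie in $\cS$, and $0$ otherwise.
\item If $S=\tau(X)$, it is $2$ for $X\in\cS$, it is $1$ for odd $X$, and it is $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For an odd set $Y$, the $n$ even sets $Y\sd\{i\}$ are pairwise adjacent. Hence at most two of them lie in $\cS$. This has three consequences. The family $\cC=\{\tau(Z)\mid Z\in\cS\}$ satisfies (ii), the family $D_\cS=D(\cC)$ is nonempty, and $\tau(Y)$ has nullity $1$. Condition (i) holds because distinct even sets differ in at least two elements. So Lemma \ref{lem:scattered} applies.

If $|S|\leq n-3$, then $S$ has three pairwise adjacent even completions, and one of them is feasible. If $|S|\leq n-1$, then $S$ has an odd completion, so its nullity is at most $1$. This proves (1) and (2). Finally, for $X\in\cS$ the nullity of $\tau(X)$ is positive and even, and it is at most $2$ by (2).
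\end{proof}

\begin{ex}\label{ex:V}
Under adjacency, the eight unions of the pairs $12$, $34$, $56$ form the graph of a three-dimensional cube. This graph has no triangles. Thus $\cV$ is thin, with seven members and nine adjacent pairs. For $n=6$ we obtain the even delta-matroid $V_6=D_\cV$.
\end{ex}

Adjacent members are essential for our purpose, as the original construction of \cite{FMN} never answers Question \ref{q:Eur}.

\begin{prop}
If $n\geq3$ and no two members of a family $\cS$ of even sets are adjacent, then $D_\cS$ is envelopable.
\end{prop}
\begin{proof}
We use the following result of \cite{BKSYY}. Suppose that subsets $H$ of a ground set $G$ with $|G|\geq n$ carry integers $b_H\geq0$ such that $|G\setminus H|+b_H\geq n$, and $|H\cap H'|\leq b_H+b_{H'}-n$ for $H\neq H'$. Then
\[
\rk(U)=\min\Bigl\{n,\ |U|,\ \min_H\bigl(|U\setminus H|+b_H\bigr)\Bigr\}
\]
is the rank function of a matroid $M$ of rank $n$ on $G$.

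Take $G=E^\pm$. Give the bound $n-2$ to $\tau(Z)$ for each $Z\in\cS$. Give the bound $n-1$ to $\tau(Y)$ for each odd $Y$ with $|Y\sd Z|\geq3$ for all $Z\in\cS$. The hypotheses hold because $|\tau(X)\cap\tau(X')|=n-|X\sd X'|$. The transversals of feasible sets are bases of $M$, so $\widehat P(D_\cS)\subseteq\env(P(M))$.

For the other inclusion it suffices, as in the derivation of \eqref{eq:greedy}, to check that
\[
\rk(S)+\rk(S^\perp)-n\leq2r_{D_\cS}(S)-|S|
\]
for admissible $S$. This is clear for independent $S$. By Lemma \ref{lem:thin}, three kinds of sets remain. If $S=\tau(Y)$ with $Y$ odd, then $S^\perp=S$ has rank at most $n-1$. If $S=\tau(Z)$ with $Z\in\cS$, then $S^\perp=S$ has rank at most $n-2$. If $S$ is an $(n-1)$-element subset of such a $\tau(Z)$, then $\rk(S)\leq n-2$ and $\rk(S^\perp)\leq n-1$. In each case the inequality follows.
\end{proof}

\section{Main Theorems}
\subsection{A rank inequality and the six-element example}
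The idea is to apply submodularity to sets that contain both $i$ and $\ov i$, and then to eliminate all such sets. In this subsection juxtaposition denotes union.

\begin{prop}\label{prop:inequality}
Let $D$ be an extendable delta-matroid with rank function $r$, and let $E=A\sqcup B\sqcup C$. Then
\begin{equation}\label{eq:main}
r(A)+r(B)+r(C)+r(\ov A\,\ov B)+|A|+|B|\ \leq\ r(AB)+r(A\ov B)+r(\ov AB)+r(\ov A\,\ov BC).
\end{equation}
\end{prop}
\begin{proof}
Let $\rho$ be as in \eqref{eq:ext}, and note that $C^\perp=A\ov AB\ov BC$. Submodularity gives the first three of the following inequalities, and \eqref{eq:ext} gives the fourth:
\begin{align*}
\rho(AB\ov B)+r(A)&\leq r(AB)+r(A\ov B),\\
\rho(A\ov AB\ov B)+r(B)&\leq\rho(AB\ov B)+r(\ov AB),\\
\rho(C^\perp)+r(\ov A\,\ov B)&\leq\rho(A\ov AB\ov B)+r(\ov A\,\ov BC),\\
r(C)+|A|+|B|&\leq\rho(C^\perp).
\end{align*}
Their sum is \eqref{eq:main}.
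\end{proof}

\begin{thm}\label{thm:planted}
Let $n\geq6$ and let $\cS$ be a thin family of even subsets of $[n]$ whose members contained in $[6]$ are exactly those of $\cV$. Then $D_\cS$ is not extendable.
\end{thm}
\begin{proof}
The empty set is feasible, so $S=\{\ov7,\dots,\ov n\}$ is independent, and $D_\cS/S=V_6$. By Lemma \ref{lem:extension}(4) it is enough to treat $V_6$. We evaluate \eqref{eq:main} for $A=\{1,2\}$, $B=\{3,4\}$ and $C=\{5,6\}$.

The feasible sets $1235$, $1345$, $1356$ and $\emptyset$ show that
\[
r(A)=r(B)=r(C)=2,\qquad r(\ov A\,\ov B)=4.
\]
So the left-hand side equals $14$.

The even completions of $AB$ are $1234$ and $123456$. Those of $A\ov B$ are $12$ and $1256$, and those of $\ov AB$ are $34$ and $3456$. All six lie in $\cV$. Moreover $\ov A\,\ov BC=\tau(56)$ and $56\in\cV$. Lemma \ref{lem:thin} yields
\[
r(AB)=r(A\ov B)=r(\ov AB)=3,\qquad r(\ov A\,\ov BC)=4.
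\]
So the right-hand side equals $13$, and \eqref{eq:main} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Example \ref{ex:V}, the family $V_6$ is an even delta-matroid. Parts (1) and (2) follow from Theorem \ref{thm:planted} and Lemma \ref{lem:extension}. The same results, applied to $\cS=\cV$ on the ground set $[n]$, give an example for each $n\geq6$. For $n\leq5$, every even delta-matroid is representable over $\CC$ by \cite[Section 4]{Rin}, and hence envelopable by \cite[Section 6]{EFLS}.
\end{proof}

\begin{rem}
The obstruction has a geometric reading. In a sheltering matroid, $\ov B,A,B,\ov A$ would be four lines, each coplanar with the next. They would therefore span a flat of rank at most five. The line $C$ lies in the span of $\ov A$ and $\ov B$, hence in this flat. But then the flat contains the six independent elements of $\tau(1356)$.
\end{rem}

\begin{rem}
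In particular, $V_6$ is not representable in characteristic zero. The vector with entries $0$ on its feasible sets and $\infty$ elsewhere is therefore a non-realizable tropical Wick vector in the sense of \cite{Rin}. So the equality between the tropical pure spinor space and the $\Delta$-Dressian, proved there for $n\leq5$, fails for $n=6$.
\end{rem}

To count examples we use a parity check labeling, as in Knuth's lower bound for the number of matroids \cite{Knu}. Thinness allows us to use each label twice.

\begin{proof}[Proof of Corollary \ref{cor:count}]
Choose $t$ with $n/2\leq2^t<n$. Pick $v_1,\dots,v_n\in\FF_2^t$ such that $v_i=v_j$ if and only if $\lceil i/2\rceil=\lceil j/2\rceil$. Let $\cZ$ be the family of even sets $X$ with $\sum_{i\in X}v_i=0$. It is defined by $t+1$ linear equations over $\FF_2$, so $|\cZ|\geq2^{n-1-t}>2^{n-1}/n$. It contains $\cV$.

Three pairwise adjacent sets have the form $X$, $X\sd\{i,j\}$, $X\sd\{i,k\}$ with $i,j,k$ distinct. If all three were in $\cZ$, then $v_i=v_j=v_k$, which is impossible. Hence $\cZ$ and all its subfamilies are thin.

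At most $32$ members of $\cZ$ are contained in $[6]$. Adding any collection of the other members to $\cV$ gives a family $\cS$ as in Theorem \ref{thm:planted}. Distinct families give distinct delta-matroids, and none of them is sheltered, by Lemma \ref{lem:extension}(1).
\end{proof}

\subsection{Excluded minors}
Our second construction uses a code. Each codeword forces one new element into the span of a fixed set, and there are more codewords than that span can accommodate.

Fix $s\geq3$ and let $c=2^s-1$. The ground set is $E=K\sqcup N$, where
\[
K=\FF_2^s\setminus\{0\},\qquad N=\{p_u\mid u\in\FF_2^s\}.
\]
Thus $|K|=c$, $|N|=c+1$ and $n=2c+1$. For $u\in\FF_2^s$ put
\[
W_u:=\{v\in K\mid u\cdot v=1\},\qquad T_u:=W_u\cup\ov{K\setminus W_u},\qquad C_u:=T_u\cup\{p_u\}.
\]
The sets $W_u$ are the words of the binary simplex code. For $u\neq u'$ we have
\begin{equation}\label{eq:distance}
|C_u\cap\ov{C_{u'}}|=|W_u\sd W_{u'}|=2^{s-1}\geq4.
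\end{equation}
Let $\cC_s:=\{C_u\mid u\in\FF_2^s\}$.

\begin{lemma}\label{lem:code}
The family $D(\cC_s)$ is an even delta-matroid that is not extendable.
\end{lemma}
\begin{proof}
By \eqref{eq:distance}, every transversal $T$ satisfies $|C_u\setminus T|+|C_{u'}\setminus T|\geq4$ for $u\neq u'$. Hence $\cC_s$ is scattered. A two-element set $W\subseteq K$ is not a codeword, so the even set $W\cup N$ belongs to $D(\cC_s)$. By Lemma \ref{lem:scattered} we have an even delta-matroid, and $N$ is independent in it. The even set $W_u$ is feasible, so $T_u$ is independent. The set $C_u$ is dependent. Writing $r$ for the rank function, we get $r(C_u)=r(T_u)$.

Suppose that $\rho$ is submodular and satisfies \eqref{eq:ext}. As $\rho(\emptyset)=0$ and $\rho\leq1$ on singletons, we have $\rho(K^\pm)\leq2c$. If $U\supseteq K^\pm$ and $p_u\notin U$, then $U\cap C_u=T_u$, and therefore
\[
\rho(U\cup\{p_u\})\leq\rho(U)+r(C_u)-r(T_u)=\rho(U).
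\]
Adding the elements of $N$ one at a time gives $\rho(K^\pm\cup N)\leq2c$. But $K^\pm\cup N=N^\perp$, and \eqref{eq:ext} requires $\rho(N^\perp)\geq n=2c+1$.
\end{proof}

\begin{lemma}\label{lem:small}
Every minor of $D(\cC_s)$ on fewer than $2^{s-1}$ elements is representable over $\QQ$.
\end{lemma}
\begin{proof}
Let the minor be $D'=D(\cC_s)/S$, with ground set $L$. A member $C_u$ can lie in a transversal containing $S$ only if $C_u\cap\ov S=\emptyset$. If two members $C_u,C_{u'}$ both have this property, then $C_u\cap\ov{C_{u'}}$ is supported in $L$, contrary to \eqref{eq:distance}. So $D'$ consists of the subsets of $L$ of one parity, possibly with the completions of a single admissible set $C\subseteq L^\pm$ removed. Here $C\neq\emptyset$, because $D'$ is nonempty.

For a graph $G$ on $L$, take a skew-symmetric matrix with independent indeterminates on the edges and zeros elsewhere. Its Pfaffian on $X$ is nonzero exactly when $G[X]$ has a perfect matching. The same holds after a general rational specialization. It is therefore enough to find a graph $G$ that describes a twist of $D'$ in this way.

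If no set is removed, take the complete graph.

Suppose that a set is removed and $|C|=|L|$. Then exactly one set is removed, and $|L|\geq2$. After twisting, the feasible sets are all even sets other than one pair $\{x,y\}$. Take the complete graph without the edge $xy$.

Suppose finally that $|C|<|L|$. Using an index outside the support of $C$ to adjust the parity, we find a feasible set whose transversal misses exactly one element of $C$. After twisting by it, $C=\{x\}\cup\ov R$ with $R\subseteq L\setminus\{x\}$. The feasible sets are now the even sets that avoid $x$ or meet $R$. Take the complete graph on $L\setminus\{x\}$ and join $x$ to the vertices of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
Since $n/4<2^{s-1}$, the first claim follows from Lemmas \ref{lem:code}, \ref{lem:small} and \ref{lem:extension}(1). By Lemma \ref{lem:extension}(3), $D(\cC_s)$ is not envelopable. Choose a minor of it that is minimal with this property. That minor is even and not representable over $\QQ$, so it has at least $2^{s-1}$ elements. As $s$ is arbitrary, there are infinitely many such minors.
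\end{proof}

\subsection{Valuative invariants}
Valuative invariants of matroids are determined by the ranks along maximal chains of subsets. This is the universality of Derksen's $\mathcal G$-invariant \cite{Der,DF}, which Eur, Sanchez and Supina extended to Coxeter matroids \cite{ESS}. We include a proof of the case that we need. The \emph{rank sequence} of a maximal chain $S_1\subsetneq\dots\subsetneq S_n$ of nonempty admissible sets is $(r_D(S_1),\dots,r_D(S_n))$.

\begin{lemma}\label{lem:G}
Suppose that each rank sequence occurs for equally many maximal chains in $D_1$ and in $D_2$. Then all valuative invariants agree on $D_1$ and $D_2$.
\end{lemma}
\begin{proof}
Write $[\,\cdot\,]$ for indicator functions on $\RR^E$. For every delta-matroid $D$,
\begin{equation}\label{eq:BG}
[\widehat P(D)]=\sum_{S_1\subsetneq\dots\subsetneq S_k}(-1)^{n-k}\bigl[\{y\mid\langle e_{S_i},y\rangle\leq2r_D(S_i)-|S_i|\text{ for all }i\}\bigr].
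\end{equation}
The sum runs over all chains of nonempty admissible sets, including the empty chain. To see this, let $P_0$ be a centrally symmetric polytope whose normal fan is the Coxeter fan of type $B_n$. Apply the Brianchon--Gram formula to $\widehat P(D)+\delta P_0$ and let $\delta$ decrease to $0$. All the sets involved are closed and decrease with $\delta$, so the indicator functions converge pointwise.

Now sum the images of \eqref{eq:BG} under the group $W$ of signed permutations. This group acts transitively on the chains with given sizes $|S_i|$. Hence the contribution of a chain depends only on the sizes and ranks of its members. All chains with given sizes lie in the same number of maximal chains, so our hypothesis gives
\[
\sum_{w\in W}[\widehat P(wD_1)]=\sum_{w\in W}[\widehat P(wD_2)].
\]
The group $W$ acts by twists and permutations. Therefore $|W|\varphi(D_1)=|W|\varphi(D_2)$ for every valuative invariant $\varphi$.
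\end{proof}

\begin{prop}\label{prop:twonumbers}
Let $n\geq3$ and let $\cS$ be thin. The valuative invariants of $D_\cS$ depend only on $n$, on $|\cS|$, and on the number $a$ of adjacent pairs in $\cS$.
\end{prop}
\begin{proof}
An admissible set of size $n-2$ has two even completions, and they are adjacent. Every adjacent pair of even sets arises in this way exactly once. Define the \emph{type} of such an admissible set as the number of its even completions in $\cS$. There are $a$ sets of type $2$ and $\binom n2|\cS|-2a$ sets of type $1$. The others have type $0$. By Lemma \ref{lem:thin}, the type of $S$ determines the multiset of rank sequences of the maximal chains through $S$. Now apply Lemma \ref{lem:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valuative}]
Consider the families
\begin{align*}
\cS_1&:=\cV\cup\bigl\{\{7,8,9,10\},\ \{11,12,13,14\},\ \{15,16,17,18\}\bigr\},\\
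\cS_2&:=\bigl\{\{1,2\}\bigr\}\cup\bigl\{\{1,2,2k+1,2k+2\}\mid k=1,\dots,9\bigr\}.
\end{align*}
The adjacency graph of $\cS_1$ is that of $\cV$ together with three isolated vertices. The adjacency graph of $\cS_2$ is a star. So both families are thin, with ten members and nine adjacent pairs. Put $D_i:=D_{\cS_i}$. Their valuative invariants agree by Proposition \ref{prop:twonumbers}. No matroid shelters $D_1$, by Theorem \ref{thm:planted} and Lemma \ref{lem:extension}(1).

It remains to represent $D_2$. Choose nonzero rational numbers $t_3,\dots,t_n$ whose only coincidences are $t_{2k+1}=t_{2k+2}$ for $k=1,\dots,9$. Let $A$ be the skew-symmetric matrix with $A_{12}=0$, with $A_{1i}=1$ and $A_{2i}=t_i$ for $i\geq3$, and with independent indeterminates $A_{ij}$ for $3\leq i<j$.

Let $X$ be even. If $X$ contains at most one of $1$ and $2$, then distinct perfect matchings of $X$ contribute distinct monomials with nonzero coefficients, so $\Pf A_X\neq0$. If $X=\{1,2\}\sqcup X'$, then
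\[
\Pf A_X=\sum_{\{i,j\}\subseteq X'}\pm(t_i-t_j)\Pf A_{X'\setminus\{i,j\}}.
\]
The Pfaffians on the right are nonzero and have no monomials in common. Hence the sum vanishes exactly when all $t_i$ with $i\in X'$ are equal, that is, when $X\in\cS_2$. A general rational specialization of $A$ therefore represents $D_2$.
\end{proof}

\end{document}
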